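\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\abg}{\alpha,\beta,\gamma}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\bg}{\bar\gamma}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{A short proof of the minimal triangle density theorem\\ for tripartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baber, Johnson and Talbot used a computer search to show that, whenever the edge densities of a tripartite graph force a triangle, the triangle density is minimised by a weighting of $K_{3,3,3}$ with a $9$-cycle removed. We give a short proof of this theorem that needs no computer.

The proof also yields the formula for the minimum that they conjectured. If the edge densities are $\abg$, with $\gamma$ the smallest, then the minimum is the largest of $0$, $\alpha+\beta+\gamma-2$ and $2\sqrt{\alpha\beta(1-\gamma)}+2\gamma-2$.
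\end{abstract}

\section{Introduction}

By Mantel's theorem \cite{Man}, a triangle-free graph of order $n$ has at most $n^2/4$ edges. How many triangles are forced beyond this threshold was settled asymptotically by Razborov \cite{Raz}.

Both questions have tripartite versions, in which a density is specified for each pair of vertex classes. Bondy, Shen, Thomass\'e and Thomassen \cite{BSTT} found the triples of densities that force a triangle. Baber, Johnson and Talbot \cite{BJT} then proved that for all such triples the triangle density is minimised by a weighting of one nine-vertex graph, $H_9$. Their proof develops a series of conditions on a smallest extremal graph, tests over $10^8$ graphs against them by computer, and rules out eleven of the fourteen survivors individually. They also conjectured a formula for the minimum. This is recorded as open by Guo and Markstr\"om \cite{GM}, and we know of no later proof of either the theorem or the conjecture.

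Here we prove both by a single counting argument. We first compress the graph so that its neighbourhoods are nested, and reduce each class to at most three vertices. We then compute the probability that three independent random pairs, one between each two classes, are all non-edges. Regrouping their six endpoints into two triples bounds this probability in terms of the triangle density.

Several ingredients come from earlier work. The reduction to three vertices per class is the convexity argument of \cite{BSTT}, in the form used in \cite[Lemma 4.11]{BJT}. The extremal weightings and the linear lower bound are from \cite[Lemmas 3.1, 3.4 and 4.6]{BJT}. Compression is a standard tool of extremal set theory (see \cite{Fra}). What is new is its use in this problem, together with the counting argument. We prove everything that we use, and the theorem of Bondy et al.\ comes out as a corollary.

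Section \ref{Sec_Def} states the results and deduces the main theorem from a construction and a matching lower bound. These are proved in Sections \ref{Sec_Upper} and \ref{Sec_Lower}. In Section \ref{Sec_Conj} we return to the conjectures of \cite{BJT}.

\section{Definitions and results}\label{Sec_Def}

A \emph{weighted tripartite graph} $(G,w)$ consists of a finite graph $G$, a partition of its vertices into independent sets $A,B,C$, and non-negative vertex weights $w(v)$ that sum to one on each class. For a subset $X$ of a class, $w(X)$ denotes its total weight. A \emph{non-edge} is a pair of non-adjacent vertices from different classes.

Choose $a\in A$, $b\in B$, $c\in C$ independently according to $w$. The \emph{edge densities} and the \emph{triangle density} are
\begin{gather*}
\alpha=\Prob(bc\in E(G)),\qquad \beta=\Prob(ca\in E(G)),\qquad \gamma=\Prob(ab\in E(G)),\\
t=\Prob(abc\text{ is a triangle}).
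\end{gather*}
Uniform weights give the usual densities of an unweighted graph. We write $\ba=1-\alpha$, $\bb=1-\beta$ and $\bg=1-\gamma$.

Let $T_{\min}(\abg)$ be the infimum of $t$ over all weighted tripartite graphs with edge densities $\abg$, and let
\[
R=\{(\abg)\in[0,1]^3:\ \alpha\beta+\gamma>1,\ \beta\gamma+\alpha>1,\ \gamma\alpha+\beta>1\}.
\]
Outside $R$ there are triangle-free examples (see Section \ref{Sec_Conj}).

The graph $H_9$ has classes $\{a_1,a_2,a_3\}$, $\{b_1,b_2,b_3\}$, $\{c_1,c_2,c_3\}$, and its non-edges are
\[
a_ib_j,\quad b_ic_j,\quad c_ia_j\qquad (1\le i<j\le 3).
\]
These form the $9$-cycle $a_1b_2c_3b_1c_2a_3c_1a_2b_3$. If $a_ib_jc_k$ is a triangle then $i\ge j\ge k\ge i$, so the triangles of $H_9$ are $a_ib_ic_i$ for $i=1,2,3$.

The main theorem is the following.

\begin{theorem}[Baber, Johnson and Talbot {\cite[Theorem 2.3]{BJT}}]\label{Thm_Main}
For every $(\abg)\in R$, some weighting of $H_9$ has edge densities $\abg$ and triangle density $T_{\min}(\abg)$.
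\end{theorem}

We obtain it from two more explicit statements. Put
\[
L=\alpha+\beta+\gamma-2,\qquad M=2\sqrt{\alpha\beta\bg}-2\bg.
\]

\begin{theorem}\label{Thm_Upper}
If $(\abg)\in R$ and $\gamma\le\alpha,\beta$, then $H_9$ has a weighting with edge densities $\abg$, triangle density $\max\{L,M\}$, and $w(a_2)=w(b_2)=0$.
\end{theorem}

\begin{theorem}\label{Thm_Lower}
Every weighted tripartite graph with $\gamma\le\alpha,\beta$ has $t\ge\max\{L,M\}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Thm_Main}]
The map $a_i\mapsto b_i\mapsto c_i\mapsto a_i$ is an automorphism of $H_9$ that permutes the classes cyclically. As $R$ and $T_{\min}$ are symmetric in $\abg$, we may therefore assume $\gamma\le\alpha,\beta$. The weighting given by Theorem \ref{Thm_Upper} is then optimal by Theorem \ref{Thm_Lower}.
\end{proof}

\section{Proof of Theorem \ref{Thm_Upper} (the construction)}\label{Sec_Upper}

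Suppose first that $\alpha,\beta<1$. Then $0<\bg<\alpha\beta$. For $p\in[\bg/\alpha,\beta]$ put
\[
q=\bg/p,\qquad f(p)=\alpha p+\beta q-2\bg,
\]
and note that $0<p\le\beta<1$ and $0<q\le\alpha<1$. At $p=\sqrt{\beta\bg/\alpha}$, the geometric mean of the ends of the interval, we have $f(p)=M$. Also $f(\beta)=L+\ba\bb\ge L$. By continuity we can choose $p$ with $f(p)=\max\{L,M\}$.

Give the vertices of $H_9$ the following weights.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|ccc}
 & i=1 & i=2 & i=3\\ \hline
w(a_i) & p & 0 & 1-p\\
w(b_i) & 1-q & 0 & q\\
w(c_i) & \dfrac{\alpha-q}{1-q} & \dfrac{f(p)-L}{(1-p)(1-q)} & \dfrac{\beta-p}{1-p}
\end{array}
\]
All are non-negative. Each row sums to one; for the last row this follows from
\[
f(p)-L=(1-p)(1-q)-(\alpha-q)(1-p)-(\beta-p)(1-q).
\]
The densities of non-edges in the three pairs of classes are
\[
(1-q)(1-w(c_1))=\ba,\qquad (1-p)(1-w(c_3))=\bb,\qquad pq=\bg,
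\]
and the triangle density is $p(\alpha-q)+q(\beta-p)=f(p)$, as required.

If $\alpha=1$ or $\beta=1$, apply the above to $(\lambda\alpha,\lambda\beta,\lambda\gamma)$, which lies in $R$ for $\lambda<1$ close to $1$. Let $\lambda\to1$ and take a convergent subsequence of the weightings. The densities are continuous in the weights, and $L,M$ are continuous in $\abg$, so the limit is the desired weighting.\qed

\section{Proof of Theorem \ref{Thm_Lower} (the lower bound)}\label{Sec_Lower}

In Section \ref{Sec_Nested} we reduce to small graphs with nested neighbourhoods. In Section \ref{Sec_Count} we prove the bound for these graphs.

\subsection{Nested graphs}\label{Sec_Nested}

Call a pair of classes $X,Y$ \emph{nested} if, whenever $xy$ and $x'y'$ are edges with $x,x'\in X$ and $y,y'\in Y$, at least one of $xy'$ and $x'y$ is an edge. This holds if the neighbourhoods in $X$ of the vertices of $Y$ form a chain under inclusion. A tripartite graph is \emph{nested} if all three pairs of classes are. Deleting a vertex preserves this property.

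\begin{lemma}\label{Lem_Reduce}
Any weighted tripartite graph can be replaced by a nested one with at most three vertices in each class, without changing the edge densities or increasing the triangle density.
\end{lemma}

\begin{proof}
For $v\in B\cup C$ let $d(v)$ be the weight of the neighbourhood of $v$ in $A$. Cut $[0,1]$ at the points $d(b)$ for $b\in B$ and $1-d(c)$ for $c\in C$. Replace $A$ by the set of resulting intervals, each weighted by its length. Join each $b$ to the intervals contained in $[0,d(b)]$, and each $c$ to those contained in $[1-d(c),1]$.

Every $d(v)$ is unchanged, and hence so are the edge densities. The common neighbourhood of $b$ and $c$ now has weight $\max\{0,d(b)+d(c)-1\}$. This is the least possible given $d(b)$ and $d(c)$, so $t$ has not increased. The pairs $A,B$ and $A,C$ are now nested. Repeat the operation with the roles of $A$ and $B$ exchanged. This makes both pairs involving $B$ nested and does not touch the pair $A,C$, so the whole graph is nested.

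Now suppose that some class, say $A$, has at least four vertices. With the other weights fixed, the quantities $w(A)$, $\beta$, $\gamma$ and $t$ are linear in the weights on $A$, and $\alpha$ does not depend on them. So there is a non-zero direction in $\mathbb{R}^A$ along which $w(A)$, $\beta$ and $\gamma$ are constant. Reversing it if necessary, we may assume that $t$ does not increase along it. Its coordinates sum to zero, so one of them is negative. Move the weights in this direction as far as they remain non-negative, and delete a vertex of weight zero. Repeating this step completes the proof.
\end{proof}

\subsection{Counting pairs of triples}\label{Sec_Count}

Let $S=abc$ and $S'=a'b'c'$ be random triples in $A\times B\times C$, with all six vertices chosen independently according to $w$. Define
\begin{align*}
s_A&=\Prob(ca\text{ and }ab\text{ are non-edges}),\\
s_B&=\Prob(ab\text{ and }bc\text{ are non-edges}),\\
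s_C&=\Prob(bc\text{ and }ca\text{ are non-edges, and }ab\text{ is an edge}),
\end{align*}
and let $s=s_A+s_B+s_C$. If $S$ contains $k\ge1$ non-edges then exactly $k-1$ of these three events occur. Computing the expected number of non-edges in $S$ therefore gives
\begin{equation}\label{Eq_s}
\ba+\bb+\bg=1-t+s.
\end{equation}
In particular $t=L+s\ge L$.

For any two triples, write $abc\to a'b'c'$ if $ab'$, $bc'$ and $ca'$ are all non-edges. For our random triples these three conditions are independent, so
\begin{equation}\label{Eq_Product}
\Prob(S\to S')=\ba\bb\bg.
\end{equation}
We consider four ways in which $S\to S'$ can happen:
\begin{align*}
D&:\quad S\to S'\text{, and both $S$ and $S'$ are triangles};\\
E_A&:\quad S\to S'\text{, and $ca$ or $a'b'$ is a non-edge};\\
E_B&:\quad S\to S'\text{, and $ab$ or $b'c'$ is a non-edge};\\
E_C&:\quad S\to S'\text{, $bc$ or $c'a'$ is a non-edge, and $a'b$ is an edge}.
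\end{align*}
Let $F$ be the event that at least two of $E_A,E_B,E_C$ occur.

\begin{lemma}\label{Lem_Count}
If $G$ is nested and $\gamma\le\alpha,\beta$, then
\[
\ba\bb\bg\le\bg s+\Prob(D)-\Prob(F).
\]
\end{lemma}

\begin{proof}
Suppose that $S\to S'$ but neither $E_A$ nor $E_B$ occurs. Then $ca$, $ab$, $a'b'$ and $b'c'$ are edges. Since $ab'$ is a non-edge and $G$ is nested, $a'b$ is an edge. Hence $E_C$ or $D$ occurs. The four events thus cover the event $S\to S'$, and $F$ is covered at least twice. By (\ref{Eq_Product}),
\begin{equation}\label{Eq_Cover}
\ba\bb\bg\le\Prob(E_A)+\Prob(E_B)+\Prob(E_C)+\Prob(D)-\Prob(F).
\end{equation}

To bound $\Prob(E_A)$, condition on $b'$ and $c$, and let $I$ and $J$ be their respective sets of non-neighbours in $A$. Then $E_A$ says that $bc'$ is a non-edge, and that $(a,a')$ lies in $I\times J$ but not in $(I\setminus J)\times(J\setminus I)$. These two conditions are independent. The first has probability $\ba$, and the second has probability
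\[
w(I)w(J)-w(I\setminus J)w(J\setminus I)=w(I\cap J)\,w(I\cup J)\le w(I\cap J).
\]
The average of $w(I\cap J)$ over $b'$ and $c$ is $s_A$, so $\Prob(E_A)\le\ba s_A$.

Conditioning instead on $c'$ and $a$ gives $\Prob(E_B)\le\bb s_B$. Conditioning on $a'$ and $b$, where only adjacent pairs contribute, gives $\Prob(E_C)\le\bg s_C$. Since $\ba,\bb\le\bg$, the lemma follows from (\ref{Eq_Cover}).
\end{proof}

\begin{lemma}\label{Lem_Quarter}
If $G$ is nested and has at most three vertices in each class, then
\[
\Prob(D)-\Prob(F)\le t^2/4.
\]
\end{lemma}

\begin{proof}
\textit{Case 1: There are no triangles $T_1,T_2,T_3$ with $T_1\to T_2\to T_3$.}\\
Let $\mathcal{T}$ be the set of triangles $T$ such that $T\to T'$ for some triangle $T'$, and let $x=\Prob(S\in\mathcal{T})$. When $D$ occurs, $S$ lies in $\mathcal{T}$ and $S'$ is a triangle outside $\mathcal{T}$. Hence $\Prob(D)\le x(t-x)\le t^2/4$.

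\medskip
\textit{Case 2: There are triangles $T_i=a_ib_ic_i$ with $T_1\to T_2\to T_3$.}\\
We first show that $G=H_9$. The pairs $a_1b_2$ and $a_2b_3$ are non-edges. So is $a_1b_3$, as otherwise the edges $a_1b_3$ and $a_2b_2$ would violate nestedness. Thus, for all $i<j$, the pair $a_ib_j$ is a non-edge while $a_ib_i$ and $a_jb_j$ are edges. It follows that $a_i\ne a_j$ and $b_i\ne b_j$, and by nestedness that $a_jb_i$ is an edge. The same reasoning applies to $B,C$ and to $C,A$. There is no room for further vertices, so $G=H_9$.

Put $t_i=w(a_i)w(b_i)w(c_i)$. Then
\[
t=t_1+t_2+t_3,\qquad \Prob(D)=t_1t_2+t_1t_3+t_2t_3.
\]
Each of the following three outcomes satisfies $S\to S'$ and belongs to $F$. (In the two that use $E_C$, the pair $a'b$ is the edge $a_3b_1$.)
\[
\begin{array}{cc|ll}
S & S' & \multicolumn{2}{l}{\text{events, with the relevant non-edges}}\\ \hline
a_1b_2c_1 & a_2b_3c_3 & E_A\ (a_2b_3) & E_B\ (a_1b_2)\\
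a_1b_1c_2 & a_3b_2c_3 & E_B\ (b_2c_3) & E_C\ (b_1c_2)\\
a_2b_1c_1 & a_3b_3c_2 & E_C\ (c_2a_3) & E_A\ (c_1a_2)
\end{array}
\]
Every vertex appears exactly twice in the first two columns. The probabilities of the three outcomes therefore have product
\[
(t_1t_2t_3)^2=(t_1t_2)(t_1t_3)(t_2t_3).
\]
So one of them, and hence $\Prob(F)$, is at least the smallest of the three terms of $\Prob(D)$. The other two terms sum to $t_k(t-t_k)$ for some $k$, and this is at most $t^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Lower}]
We saw after (\ref{Eq_s}) that $t\ge L$. To show that $t\ge M$ we may assume, by Lemma \ref{Lem_Reduce}, that $G$ is nested with at most three vertices in each class. Lemmas \ref{Lem_Count} and \ref{Lem_Quarter} then give
\[
t^2+4\bg s\ge4\ba\bb\bg.
\]
By (\ref{Eq_s}) we have $t+\bg=s+1-\ba-\bb$, so
\[
(t+2\bg)^2=t^2+4\bg s+4\bg(1-\ba-\bb)\ge4\bg(1-\ba)(1-\bb)=4\alpha\beta\bg.
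\]
Taking square roots gives $t\ge M$.
\end{proof}

\section{The conjectures of Baber, Johnson and Talbot}\label{Sec_Conj}

Our results determine $T_{\min}$ on the whole of $[0,1]^3$. As in \cite{BJT}, let
\[
\Delta=\alpha^2+\beta^2+\gamma^2-2\alpha\beta-2\beta\gamma-2\gamma\alpha+4\alpha\beta\gamma.
\]

\begin{corollary}\label{Cor_Formula}
If $\gamma\le\alpha,\beta$ then $T_{\min}(\abg)=\max\{0,L,M\}$. Explicitly,
\[
T_{\min}(\abg)=
\begin{cases}
0 &\text{if }(\abg)\notin R,\\
2\sqrt{\alpha\beta(1-\gamma)}+2\gamma-2 &\text{if }(\abg)\in R\text{ and }\Delta<0,\\
\alpha+\beta+\gamma-2 &\text{if }(\abg)\in R\text{ and }\Delta\ge0.
\end{cases}
\]
Moreover $T_{\min}(\abg)>0$ throughout $R$.
\end{corollary}

\begin{proof}
In $R$ we have $T_{\min}=\max\{L,M\}$ by Theorems \ref{Thm_Upper} and \ref{Thm_Lower}. This is positive: if $\gamma=1$ then $L=1$, and otherwise $0<\bg<\alpha\beta$ gives $M>0$. Also $\Delta=(L+2\bg)^2-(M+2\bg)^2$, where $L+2\bg=\alpha+\beta-\gamma$ and $M+2\bg$ are non-negative. So $L\ge M$ exactly when $\Delta\ge0$.

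Outside $R$ it suffices to give a triangle-free example, since Theorem \ref{Thm_Lower} then shows that $L,M\le0$. The smallest of the three expressions defining $R$ is $\alpha\beta+\gamma$, so $\gamma\le1-\alpha\beta$. Take $A=\{a_0,a_1\}$, $B=\{b_0,b_1\}$ and $C=\{c\}$, with $w(a_1)=\beta$ and $w(b_1)=\alpha$. Join $c$ to $a_1$ and $b_1$, and include every edge between $A$ and $B$ except $a_1b_1$. This graph is triangle-free and has edge densities $\alpha,\beta,1-\alpha\beta$. To lower the last of these to $\gamma$, split each vertex of $A$ into two copies, sharing its weight in a suitable fixed ratio, and delete the edges from the second copies to $B$.
\end{proof}

The displayed formula is Conjecture 5.1 of \cite{BJT}, and the positivity of $T_{\min}$ on $R$ is the theorem of Bondy et al.\ \cite{BSTT}. Conjecture 5.2 of \cite{BJT} says that, in the part of $R$ where $\Delta<0$, an extremal graph with as few vertices as possible is never $H_9$. This also follows, because the weighting in Theorem \ref{Thm_Upper} is supported on at most seven vertices. These induce a subgraph of the graph called $H_7$ in \cite{BJT}.

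\end{document}
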